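\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}
\setkomafont{disposition}{\normalcolor\bfseries}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\oc}{\overline{c}}
\DeclareMathOperator{\diverg}{div}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\begin{center}
{\Large A Short Proof of the Convergence of the Nonlocal\\[0.5ex]
Allen-Cahn Equation to Mean Curvature Flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

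\begin{abstract}
\noindent\textbf{Abstract.}
We give an elementary proof of the theorem of Abels, Hurm and Moser on the sharp interface limit of the nonlocal Allen-Cahn equation on the two- and three-dimensional torus. If the kernel has width $\eta$, then the nonlocal operator composed with $1-K\eta^2\Delta$ dominates the negative Laplacian, for a suitable constant $K$. A single energy estimate for the error therefore suffices, and neither higher regularity of the solution nor a nonlocal Ehrling inequality is needed. The spectral estimate is replaced by completing a square. For an expansion of order $M\geq2$, the argument relaxes the condition $\eta\lesssim\eps^{16+M+1/2}$ to $\eta\lesssim\eps^{M+5/2}$, and it removes the restriction to small times for $M=2$.
\end{abstract}

\section{Introduction}\label{sec_intro}

Let $n\in\{2,3\}$ and $T_0>0$. This paper concerns the nonlocal Allen-Cahn equation on the torus $\T^n$,
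\begin{alignat}{2}
\partial_tc_\eps+\Lc_\eta c_\eps+\frac1{\eps^2}f'(c_\eps)&=0&\quad&\text{ in }\T^n\times(0,T_0),\label{eq_AC1}\\
c_\eps|_{t=0}&=c_{0,\eps}&&\text{ in }\T^n.\label{eq_AC2}
\end{alignat}
The wells $\pm1$ of the potential $f$ describe two phases, which are separated by a layer of thickness proportional to $\eps>0$. The operator
\[
\Lc_\eta\psi(x):=\int_{\R^n}J_\eta(z)\big(\psi(x)-\psi(x-z)\big)\,dz,\qquad x\in\T^n,
\]
models interactions over distances of order $\eta>0$. It approximates $-\Delta$ as $\eta\to0$; rates are due to Abels, Hurm \cite{AbelsHurm} and, for more general kernels, to Abels, Hurm, Knopf \cite{AHK}.

For the local equation, in which $-\Delta$ takes the place of $\Lc_\eta$, the layer moves by mean curvature in the limit $\eps\to0$. There are proofs by comparison principles \cite{Chen}, by varifolds \cite{Ilmanen} and by relative entropies \cite{FLS}. Error estimates of arbitrary order go back to de Mottoni, Schatzman \cite{deMS}. Their method combines an approximate solution with a spectral estimate for the linearized operator and a continuation argument, see also \cite{ALiu,ChenSpectrum,CHL,Moser}. Mean curvature flow has also been derived from the nonlocal mean field equation of an Ising model with Kac interaction, cf.\ \cite{DOPT,KS}.

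The sharp interface limit for \eqref{eq_AC1}--\eqref{eq_AC2} was established by Abels, Hurm, Moser \cite{AHM}. They regard $c_\eps$ as a solution of the local equation with the defect $(\Lc_\eta+\Delta)c_\eps$, which they bound by $C\eta\|c_\eps\|_{H^3}$. Most of their work goes into the $H^3$-norm: a Galerkin scheme with higher order estimates shows that it is finite, and a nonlocal Ehrling inequality, applied on three levels of regularity, shows that it is $\Oc(\eps^{-16})$.

We avoid these steps by means of the operator inequality
\begin{equation}\label{eq_idea}
(1-K\eta^2\Delta)\,\Lc_\eta\geq-\Delta,
\end{equation}
where $K$ depends only on the kernel. Let $\oc_\eps$ be the difference of the exact and the approximate solution. If its equation is tested with $\oc_\eps-K\eta^2\Delta\oc_\eps$, then by \eqref{eq_idea} the nonlocal term produces the full Dirichlet integral of $\oc_\eps$, with constant one. The operator $\Lc_\eta+\Delta$ only acts on the explicit approximate solution, and the only uniform a priori bound needed for $c_\eps$ is the maximum principle. In this way we obtain:

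\begin{Theorem}[\textbf{Convergence}]\label{th_conv}
Assume \ref{ass_1}--\ref{ass_3} below. Let $\Gamma_t\subset(-\pi,\pi)^n$, $t\in[0,T_0]$, be compact hypersurfaces without boundary that evolve smoothly by mean curvature flow, and let $\Omega^\pm$, $\delta$, $\Gamma(\delta)$, $\nabla_\tau$, $\partial_n$ be as in Section \ref{sec_local}. Let $M\in\N$, $M\geq2$. Then there are smooth $c^A_\eps:\T^n\times[0,T_0]\to\R$, $\eps\in(0,1]$, which tend to $\pm1$ uniformly on compact subsets of $\Omega^\pm$ as $\eps\to0$ and have the following property.

For every $R>0$ there are $\eps_1,C>0$ such that, if $\eps\in(0,\eps_1]$, $0<\eta\leq R\eps^{2+\frac M2}$ and $c_{0,\eps}\in H^1(\T^n)$ satisfies $|c_{0,\eps}|\leq R$ and
\begin{equation}\label{eq_initial}
\|c_{0,\eps}-c^A_\eps(0)\|_{L^2(\T^n)}+\eta\|\nabla(c_{0,\eps}-c^A_\eps(0))\|_{L^2(\T^n)}\leq R\eps^{M+\frac12},
\end{equation}
then for the solution $c_\eps$ of \eqref{eq_AC1}--\eqref{eq_AC2} the error $\oc_\eps:=c_\eps-c^A_\eps$ obeys
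\begin{align*}
\sup_{t\in[0,T_0]}\|\oc_\eps(t)\|_{L^2(\T^n)}+\|\nabla\oc_\eps\|_{L^2((\T^n\times(0,T_0))\setminus\Gamma(\delta))}&\leq C\eps^{M+\frac12},\\
\|\nabla_\tau\oc_\eps\|_{L^2(\Gamma(\delta))}+\eps\|\partial_n\oc_\eps\|_{L^2(\Gamma(\delta))}&\leq C\eps^{M+\frac12}.
\end{align*}
\end{Theorem}

\begin{Remark}\label{rem_compare}
Theorem \ref{th_conv} contains both parts of \cite[Theorem 1.1]{AHM}, with the same approximate solution, cf.\ Remark \ref{rem_same}. The hypotheses there are that the $c_{0,\eps}$ are uniformly bounded, that
\[
\|c_{0,\eps}-c^A_\eps(0)\|_{L^2(\T^n)}\leq R\eps^{M+\frac12},\qquad\|c_{0,\eps}\|_{H^1(\T^n)}\leq C\eps^{-2},\qquad\eta\leq cR\eps^{16+M+\frac12},
\]
and that further bounds hold in $H^2$ and $H^3$. Since $|\nabla c^A_\eps|\leq C/\eps$, the gradient term in \eqref{eq_initial} is then at most $C\eta\eps^{-2}$. Hence our hypotheses hold, with a larger $R$, as soon as $\eta\leq C\eps^{M+\frac52}$. The bounds in $H^2$ and $H^3$ are not used. For $M=2$ we obtain the estimates on all of $[0,T_0]$, whereas \cite{AHM} obtains them for small times.
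\end{Remark}

Section \ref{sec_prelim} contains the proof of \eqref{eq_idea} and two results on the local equation: the approximate solution and a coercivity estimate. Their counterparts are quoted from the literature in \cite{AHM}. We prove both, so that the whole argument rests only on textbook results. In Section \ref{sec_AC} we solve \eqref{eq_AC1}--\eqref{eq_AC2} as an ordinary differential equation in a Banach space. The energy estimate that yields Theorem \ref{th_conv} is carried out in Section \ref{sec_conv}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\T^n)$, also for vector fields. Integrals without a domain are taken over $\T^n$. The value of a constant $C$ may differ at each occurrence. It can depend on fixed data such as $J_1,f,\Gamma,\delta,M,R$, but never on $\eps$, $\eta$ or $t$.

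\subsection{Assumptions}

\begin{enumerate}[label=\textnormal{(A.\arabic*)},leftmargin=*]
\item\label{ass_1} $n\in\{2,3\}$ and $\T^n=\R^n/(2\pi\Z)^n$.
\item\label{ass_2} $J_\eta(z)=\eta^{-n-2}J_1(z/\eta)$, where $J_1\in L^1(\R^n)$ is non-negative, even, compactly supported and
\[
\int_{\R^n}J_1(z)(\xi\cdot z)^2\,dz=2|\xi|^2\quad\text{ for all }\xi\in\R^n.
\]
\item\label{ass_3} $f\in C^\infty(\R)$ satisfies $f(\pm1)=f'(\pm1)=0$, $f''(\pm1)>0$ and $f>0$ in $(-1,1)$. There are $R_0\geq1$ and $\alpha\geq0$ with $yf'(y)>0$ for $|y|>R_0$ and $f''\geq-\alpha$ on $\R$.
\end{enumerate}

\begin{Remark}
These conditions follow from those in \cite{AHM}. There $J_1(z)=\rho_1(|z|)/|z|^2$ belongs to $W^{1,1}(\R^n)$, and in polar coordinates the normalization of $\rho_1$ is exactly the identity in \ref{ass_2}.
\end{Remark}

\begin{Remark}\label{rem_profile}
By \ref{ass_3}, $f(y)/(1-y^2)^2$ is smooth and positive on $[-1,1]$. Thus $W:=\sqrt{2f}$ is smooth on $[-1,1]$, it has simple zeros at $\pm1$, and
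\begin{equation}\label{eq_W}
f''=WW''+(W')^2,\qquad f'''=WW'''+3W'W''\qquad\text{ on }[-1,1].
\end{equation}
The \emph{optimal profile} $\theta_0:\R\to(-1,1)$ is given by $\theta_0'=W(\theta_0)$, $\theta_0(0)=0$, and it solves $\theta_0''=f'(\theta_0)$. As $\rho\to\pm\infty$, both $|\theta_0(\rho)\mp1|$ and $\theta_0'(\rho)$ are comparable to $e^{-\mu_\pm|\rho|}$, where $\mu_\pm:=\sqrt{f''(\pm1)}$. All higher derivatives are $\Oc(\theta_0')$.
\end{Remark}

\subsection{Inequalities}

For fixed $\eta$, the operator $\Lc_\eta$ is bounded on $L^2(\T^n)$ and on $L^\infty(\T^n)$, and it commutes with derivatives. Since $J_\eta$ is even,
\begin{equation}\label{eq_form}
\langle\Lc_\eta\varphi,\psi\rangle=\frac12\int\!\int_{\R^n}J_\eta(z)\big(\varphi(x)-\varphi(x-z)\big)\big(\psi(x)-\psi(x-z)\big)\,dz\,dx.
\end{equation}
The next theorem makes \eqref{eq_idea} precise. Like the Ehrling inequality in \cite{AHM}, it comes from the behaviour of the Fourier symbol at zero and at infinity.

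\begin{Theorem}[\textbf{Comparison with the Laplacian}]\label{th_symbol}
There is a $K>0$, depending only on $J_1$, such that for all $\eta>0$ and $\lambda:=K\eta^2$
\begin{alignat}{2}
\langle\Lc_\eta\psi,\psi\rangle+\lambda\langle\nabla\Lc_\eta\psi,\nabla\psi\rangle&\geq\|\nabla\psi\|^2&\quad&\text{ for all }\psi\in H^1(\T^n),\label{eq_lower}\\
\|(1-\lambda\Delta)(\Lc_\eta+\Delta)\psi\|&\leq\lambda\|\Delta^2\psi\|&&\text{ for all }\psi\in C^\infty(\T^n).\label{eq_consistent}
\end{alignat}
\end{Theorem}

\begin{proof}
For $k\in\Z^n$ we have $\Lc_\eta e^{ik\cdot x}=m_\eta(k)e^{ik\cdot x}$, where
\[
m_\eta(k):=\eta^{-2}m(\eta k),\qquad m(\xi):=\int_{\R^n}J_1(z)\big(1-\cos(\xi\cdot z)\big)\,dz.
\]
From $\frac{y^2}2-\frac{y^4}{24}\leq1-\cos y\leq\frac{y^2}2$ and \ref{ass_2} we get $|\xi|^2-C|\xi|^4\leq m(\xi)\leq|\xi|^2$. Hence $1/m(\xi)-1/|\xi|^2$ is bounded near $\xi=0$. It is also bounded away from the origin, because $m$ is continuous, positive for $\xi\neq0$, and tends to $\|J_1\|_{L^1}>0$ at infinity by the Riemann-Lebesgue lemma. If $K>0$ is an upper bound, then $|\xi|^2\leq(1+K|\xi|^2)m(\xi)$. After scaling, this and $m(\xi)\leq|\xi|^2$ give
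\[
(1+\lambda|k|^2)\,m_\eta(k)\geq|k|^2\qquad\text{and}\qquad0\leq(1+\lambda|k|^2)\big(|k|^2-m_\eta(k)\big)\leq\lambda|k|^4.
\]
Both claims follow from Plancherel's theorem.
\end{proof}

\subsection{Results for the Local Allen-Cahn Equation}\label{sec_local}

The hypersurface $\Gamma_t$ divides $\T^n$ into two open sets $\Omega_t^\pm$. Let $r(\cdot,t)$ be the signed distance to $\Gamma_t$, positive in $\Omega^+_t$, and put $\Gamma_t(\sigma):=\{|r(\cdot,t)|<\sigma\}$. The corresponding subsets of $\T^n\times[0,T_0]$ are denoted by $\Gamma$, $\Omega^\pm$ and $\Gamma(\sigma)$. We parametrize $\Gamma_t$ smoothly by $X_0(\cdot,t)$ over a closed reference hypersurface $\Sigma$, and let $\vec n$ be the unit normal pointing into $\Omega_t^+$. For sufficiently small $\delta_0>0$,
\[
x=X(r,s,t):=X_0(s,t)+r\vec n(s,t)
\]
defines smooth coordinates $(r,s,t)\in[-\delta_0,\delta_0]\times\Sigma\times[0,T_0]$ on $\overline{\Gamma(\delta_0)}$. There we set
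\[
\partial_n\psi:=\nabla r\cdot\nabla\psi,\qquad\nabla_\tau\psi:=\nabla\psi-\partial_n\psi\,\nabla r,
\]
so that $|\nabla\psi|^2=|\partial_n\psi|^2+|\nabla_\tau\psi|^2$. In these coordinates $\partial_n=\partial_r$, while $|\nabla_\tau\psi|$ and $dx$ are uniformly comparable to $|\nabla_\Sigma(\psi\circ X)|$ and $dr\,ds$. Mean curvature flow means that $\partial_tr=\Delta r$ on $\Gamma$. Hence
\begin{equation}\label{eq_mcf}
\partial_tr-\Delta r=r\,b(r,s,t)\quad\text{ with a smooth function }b.
\end{equation}
We fix any $\delta\in(0,\frac{\delta_0}2]$ and a cutoff $\zeta\in C_0^\infty((-1,1))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-\frac12,\frac12]$.

The following construction is classical. We use the ansatz of Chen, Hilhorst, Logak \cite{CHL}, see also \cite{ALiu,deMS,Moser}, and include the proof only for completeness.

\begin{Theorem}[\textbf{Approximate Solution}]\label{th_approx}
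Let $M\in\N$. For $\eps\in(0,1]$ there are smooth, uniformly bounded functions $c^A_\eps$ on $\T^n\times[0,T_0]$ and $h_\eps$ on $\Sigma\times[0,T_0]$ such that, with
\[
\rho_\eps:=\frac r\eps-h_\eps(s,t),\qquad r^A_\eps:=\partial_tc^A_\eps-\Delta c^A_\eps+\frac1{\eps^2}f'(c^A_\eps),
\]
the following holds for all $t\in[0,T_0]$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{it_a} $|c^A_\eps-\theta_0(\rho_\eps)|\leq C\eps^2$ in $\Gamma(\delta_0)$, and $c^A_\eps=\pm1$ in $\Omega^\pm\setminus\Gamma(\delta_0)$.
\item\label{it_b} $\|r^A_\eps\|\leq C\eps^{M+\frac12}$.
\item\label{it_c} $|\nabla c^A_\eps|\leq C\eps^{-1}$ and $\|\Delta^2c^A_\eps\|+\|\Delta r^A_\eps\|\leq C\eps^{-\frac72}$.
\end{enumerate}
In particular, for every $\sigma>0$ we have $c^A_\eps\to\pm1$ uniformly on $\Omega^\pm\setminus\Gamma(\sigma)$ as $\eps\to0$.
\end{Theorem}

\begin{proof}
1.\ \textbf{The linearized profile equation.} Let $\Rc$ be the set of smooth functions of $(\rho,s,t)\in\R\times\Sigma\times[0,T_0]$ which, together with each of their derivatives, decay exponentially as $|\rho|\to\infty$, uniformly in $(s,t)$. If $F\in\Rc$ and $\int_\R F\theta_0'\,d\rho=0$, then
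\[
u(\rho):=-\theta_0'(\rho)\int_0^\rho\theta_0'(y)^{-2}\int_{-\infty}^yF(z)\theta_0'(z)\,dz\,dy
\]
solves $-\partial_\rho^2u+f''(\theta_0)u=F$. For $y>0$ the inner integral equals $-\int_y^\infty F\theta_0'\,dz$. So by Remark \ref{rem_profile}, a bound $F=\Oc(e^{-\beta|\rho|})$ with $0<\beta<\min\mu_\pm$ is inherited by $u$ and $\partial_\rho u$. The same applies to derivatives in $(s,t)$, and the equation controls higher derivatives in $\rho$. Thus $u\in\Rc$.

\medskip\noindent
2.\ \textbf{Expansion.} By \eqref{eq_mcf}, in the coordinates $(r,s,t)$ we have $\partial_t-\Delta=-\partial_r^2+rb\,\partial_r+P$. Here $P$ is a uniformly parabolic operator on $\Sigma\times[0,T_0]$ that depends smoothly on the parameter $r$. In local coordinates on $\Sigma$, this operator and its principal bilinear form are
\begin{gather*}
P=\partial_t+\sum_i(\partial_ts_i-\Delta s_i)\partial_{s_i}-\sum_{i,l}\nabla s_i\cdot\nabla s_l\,\partial_{s_i}\partial_{s_l},\\
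G(\varphi,\psi)=\sum_{i,l}\nabla s_i\cdot\nabla s_l\,\partial_{s_i}\varphi\,\partial_{s_l}\psi.
\end{gather*}
We extend $b,P,G$ smoothly to $r\in\R$, independent of $r$ for large $|r|$, and make the ansatz
\[
U:=\theta_0+\sum_{j=1}^M\eps^{j+1}u_{j+1},\qquad h=h_\eps:=\sum_{j=1}^M\eps^{j-1}h_j
\]
with $u_{j+1}\in\Rc$ and smooth $h_j=h_j(s,t)$. By the chain rule, the remainder of $U(\rho_\eps,s,t)$ in the local equation is $\eps^{-2}S(\eps,\rho_\eps,s,t)$, where
\[
S:=-U_{\rho\rho}+f'(U)+\eps^2\Big[PU+\big((\rho+h)b-Ph\big)U_\rho+2G(h,U_\rho)-G(h,h)U_{\rho\rho}\Big]
\]
and $b,P,G$ are evaluated at $r=\eps(\rho+h)$. We expand $S$ in $\eps$ for fixed $(\rho,s,t)$. The coefficients of $\eps^0$ and $\eps^1$ are zero. For $1\leq j\leq M$, that of $\eps^{j+1}$ vanishes if and only if
\begin{equation}\label{eq_order}
-\partial_\rho^2u_{j+1}+f''(\theta_0)u_{j+1}=(P_0h_j-b_0h_j)\theta_0'+\sum_{i=1}^jG_0(h_i,h_{j+1-i})\,\theta_0''+F_j.
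\end{equation}
Here $b_0,P_0,G_0$ are taken at $r=0$, and $F_j$ collects the remaining terms, which involve $h_i,u_{i+1}$ only for $i<j$. Each of them has a factor in $\Rc$, while the other factors and their derivatives grow at most polynomially in $\rho$. Hence $F_j\in\Rc$. As $\int_\R\theta_0''\theta_0'\,d\rho=0$, the right-hand side of \eqref{eq_order} is orthogonal to $\theta_0'$ precisely if
\[
(P_0h_j-b_0h_j)\int_\R(\theta_0')^2\,d\rho=-\int_\R F_j\theta_0'\,d\rho.
\]
This linear parabolic equation on the closed manifold $\Sigma$ has a smooth solution on $[0,T_0]$ for any smooth initial value. Step 1 then provides $u_{j+1}$, and we continue inductively up to $j=M$.

\medskip\noindent
3.\ \textbf{Estimates.} Because $\theta_0''=f'(\theta_0)$, the function $S$ and each of its derivatives in $(\eps,\rho,s,t)$ decay exponentially in $\rho$, uniformly for $\eps\in[0,1]$. Taylor's theorem therefore gives $|S|\leq C\eps^{M+2}e^{-\beta|\rho|}$ for some $\beta>0$. We define
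\[
c^A_\eps:=\zeta(r/\delta_0)\,U(\rho_\eps,s,t)+\big(1-\zeta(r/\delta_0)\big)\operatorname{sign}(r).
\]
For $|r|\geq\delta_0/2$, the functions $c^A_\eps-\operatorname{sign}(r)$ and $r^A_\eps$ are exponentially small in $1/\eps$, and so are their derivatives. For $|r|<\delta_0/2$ we have $c^A_\eps=U(\rho_\eps,s,t)$ and $r^A_\eps=\eps^{-2}S(\eps,\rho_\eps,s,t)$. Each derivative in $x$ costs at most a factor $C/\eps$, and $\|e^{-\beta|\rho_\eps|}\|_{L^2(\Gamma_t(\delta_0))}\leq C\eps^{\frac12}$. This proves \ref{it_a}--\ref{it_c}.
\end{proof}

\begin{Remark}\label{rem_same}
This is the approximate solution of \cite[Theorem 2.5]{AHM}. Only \ref{it_a}--\ref{it_c} are used below, so the choice of the cutoff and of the free data in the expansion is irrelevant.
\end{Remark}

The next theorem takes the place of both the spectral estimate of \cite{ALiu,ChenSpectrum,deMS} and the estimate of the cubic remainder in \cite{Moser}. For $\psi\in H^1(\T^n)$ and $t\in[0,T_0]$ let
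\begin{align*}
D_t(\psi)&:=\|\nabla\psi\|^2_{L^2(\T^n\setminus\Gamma_t(\delta))}+\|\nabla_\tau\psi\|^2_{L^2(\Gamma_t(\delta))},\\
N_{\eps,t}(\psi)&:=\|\psi\|^2+\eps^2\|\nabla\psi\|^2+D_t(\psi).
\end{align*}
The proof adapts the classical device of Legendre and Jacobi, who complete the square in a second variation by solving a Riccati equation. One more term in the square also removes the cubic part of the nonlinearity, which reflects the well-known identity $\int_\R f'''(\theta_0)(\theta_0')^3\,d\rho=0$. Weighting normal and tangential derivatives differently in the interpolation step is an idea taken from \cite{ALiu,Moser}.

\begin{Theorem}[\textbf{Coercivity Estimate}]\label{th_coercive}
For every $B>0$ there are $\kappa,\eps_0,C>0$ such that
\[
Q_{\eps,t}(\psi):=\|\nabla\psi\|^2+\frac1{\eps^2}\big\langle f'(c^A_\eps(t)+\psi)-f'(c^A_\eps(t)),\psi\big\rangle\geq\frac14N_{\eps,t}(\psi)-C\|\psi\|^2
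\]
for all $\eps\in(0,\eps_0]$, $t\in[0,T_0]$ and $\psi\in H^1(\T^n)$ with $|\psi|\leq B$ and $\|\psi\|\leq\kappa\eps^2$.
\end{Theorem}

\begin{proof}
We omit the indices $\eps,t$ and write $a:=c^A_\eps(t)$, $\theta:=\theta_0(\rho_\eps)$ and
\[
p(y,z):=f''(y)z^2+\tfrac12f'''(y)z^3.
\]
Let $\chi:=\zeta(r/\delta)$. Then $\varphi:=\chi\psi$ is a bounded $H^1$-function with compact support in $\Gamma_t(\delta)$.

\medskip\noindent
1.\ \textbf{Completing the square.} In $\Gamma_t(\delta)$ we set
\[
w:=\frac1\eps W'(\theta)-\frac12\Delta r,\qquad v:=\frac3{4\eps}W''(\theta).
\]
Since $\partial_n\theta=W(\theta)/\eps$, the identities \eqref{eq_W} yield
\begin{align*}
\diverg(w\nabla r)+w^2&=\eps^{-2}f''(\theta)-\tfrac12\partial_n\Delta r-\tfrac14(\Delta r)^2=\eps^{-2}f''(\theta)+\Oc(1),\\
\tfrac23\diverg(v\nabla r)+2wv&=\tfrac12\eps^{-2}f'''(\theta)-\tfrac13v\Delta r=\tfrac12\eps^{-2}f'''(\theta)+\Oc(\eps^{-1}).
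\end{align*}
After an integration by parts, these are the coefficients of $\varphi^2$ and $\varphi^3$ in the non-negative integral
\[
\int(\partial_n\varphi-w\varphi-v\varphi^2)^2\,dx=\int|\partial_n\varphi|^2-w\,\partial_n(\varphi^2)-\tfrac23v\,\partial_n(\varphi^3)+(w\varphi+v\varphi^2)^2\,dx.
\]
With $v^2\leq C\eps^{-2}$ and $\eps^{-1}|\varphi|^3\leq\varphi^2+\eps^{-2}\varphi^4$ we conclude that
\begin{equation}\label{eq_square}
\int|\partial_n\varphi|^2+\eps^{-2}p(\theta,\varphi)\,dx\geq-C\int\psi^2+\eps^{-2}\psi^4\,dx.
\end{equation}

\medskip\noindent
2.\ \textbf{Removing the cutoff.} As $\nabla\chi$ is parallel to $\nabla r$, integration by parts gives
\begin{equation}\label{eq_local}
\int|\partial_n\varphi|^2\,dx=\int\chi^2|\partial_n\psi|^2-\chi\Delta\chi\,\psi^2\,dx\leq\|\nabla\psi\|^2-D(\psi)+C\|\psi\|^2.
\end{equation}
Where $\chi<1$ we have $|r|\geq\delta/2$, so that $f''(a)\geq\gamma:=\frac12\min f''(\pm1)>0$ for small $\eps$. Using $0\leq1-\chi^3\leq2(1-\chi^2)$ and Young's inequality, we find on all of $\T^n$
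\[
p(a,\psi)-p(a,\varphi)\geq(1-\chi^2)\big(\gamma\psi^2-C|\psi|^3\big)\geq-C\psi^4.
\]
Taylor's theorem, the bound $|\psi|\leq B$ and Theorem \ref{th_approx}\,\ref{it_a} now show
\[
\big(f'(a+\psi)-f'(a)\big)\psi\geq p(a,\psi)-C\psi^4\geq p(\theta,\varphi)-C\eps^2\psi^2-C\psi^4,
\]
where $p(\theta,\varphi):=0$ outside $\Gamma_t(\delta)$. Together with \eqref{eq_square} and \eqref{eq_local} this gives $Q(\psi)\geq D(\psi)-C\int\psi^2+\eps^{-2}\psi^4\,dx$. We add the inequality $\eps^2Q(\psi)\geq\eps^2\|\nabla\psi\|^2-\alpha\|\psi\|^2$, which follows from $f''\geq-\alpha$, and obtain
\begin{equation}\label{eq_quartic}
(1+\eps^2)Q(\psi)\geq N(\psi)-C\|\psi\|^2-C\eps^{-2}\int\psi^4\,dx.
\end{equation}

\medskip\noindent
3.\ \textbf{The quartic term.} Split $\psi=\psi_1+\psi_2$ with $\psi_1:=\zeta(r/\delta_0)\psi$. Since $\psi_2$ vanishes on $\Gamma_t(\delta)$, we have $\|\psi_2\|_{H^1(\T^n)}^2\leq CN(\psi)$. The stretched function $\Phi(z,s):=\psi_1(X(\eps z,s,t))$, extended by zero to $\R\times\Sigma$, satisfies
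\[
\|\Phi\|^2_{H^1(\R\times\Sigma)}\leq C\eps^{-1}N(\psi),\qquad\|\psi_1\|^2_{L^6(\T^n)}\leq C\eps^{\frac13}\|\Phi\|^2_{L^6(\R\times\Sigma)}.
\]
As $n\leq3$, the embedding $H^1\hookrightarrow L^6$ holds on $\T^n$. It also holds on $\R\times\Sigma$, by summation over the sets $(j,j+1)\times\Sigma$, $j\in\Z$. Thus $\|\psi\|_{L^6(\T^n)}^2\leq C\eps^{-\frac23}N(\psi)$. By $\psi^4\leq B^{\frac23}|\psi|^{\frac43}\psi^2$ and H\"older's inequality,
\[
\eps^{-2}\int\psi^4\,dx\leq C\eps^{-2}\|\psi\|^{\frac43}\|\psi\|_{L^6(\T^n)}^2\leq C\big(\eps^{-2}\|\psi\|\big)^{\frac43}N(\psi)\leq C\kappa^{\frac43}N(\psi).
\]
For small $\kappa$, the right-hand side of \eqref{eq_quartic} is therefore at least $\frac12N(\psi)-C\|\psi\|^2$. Dividing by $1+\eps^2\in[1,2]$ finishes the proof.
\end{proof}

\section{Properties of Solutions to the Nonlocal Allen-Cahn Equation}\label{sec_AC}

\begin{Theorem}[\textbf{Existence, Uniqueness and Boundedness}]\label{th_existence}
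Let $\eps,\eta>0$, $B_0\geq R_0$ and $E:=H^1(\T^n)\cap L^\infty(\T^n)$. For every $c_{0,\eps}\in E$ with $|c_{0,\eps}|\leq B_0$, problem \eqref{eq_AC1}--\eqref{eq_AC2} has a solution $c_\eps\in C^1([0,T_0];E)$ with $|c_\eps|\leq B_0$. It is the only solution in $H^1(0,T_0;L^2(\T^n))$, and hence the one considered in \cite{AHM}.
\end{Theorem}

\begin{proof}
By the chain rule, the map $c\mapsto\Lc_\eta c+\eps^{-2}f'(c)$ from the Banach space $E$ to itself is Lipschitz continuous on bounded sets. The Picard-Lindel\"of theorem gives a maximal $C^1$-solution $c$, which exists on $[0,T_0]$ unless its norm in $E$ blows up.

We test \eqref{eq_AC1} with $(c-B_0)_+$. The nonlocal term is non-negative by \eqref{eq_form}, since $y\mapsto(y-B_0)_+$ is non-decreasing. The potential term is non-negative by \ref{ass_3}. Hence $\|(c-B_0)_+\|$ does not increase, and $c\leq B_0$. In the same way $c\geq-B_0$. Moreover, by \eqref{eq_form} and $f''\geq-\alpha$,
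\[
\frac12\frac d{dt}\|\nabla c\|^2=-\langle\Lc_\eta\nabla c,\nabla c\rangle-\frac1{\eps^2}\langle f''(c)\nabla c,\nabla c\rangle\leq\frac\alpha{\eps^2}\|\nabla c\|^2.
\]
This excludes blow-up. For the same reasons, two solutions $c_1,c_2\in H^1(0,T_0;L^2(\T^n))$ satisfy $\frac12\frac d{dt}\|c_1-c_2\|^2\leq\alpha\eps^{-2}\|c_1-c_2\|^2$, so they coincide.
\end{proof}

\section{Proof of Theorem \ref{th_conv} (Convergence)}\label{sec_conv}

Let $c^A_\eps$ be the function from Theorem \ref{th_approx} and $c_\eps$ the solution from Theorem \ref{th_existence}, with $B_0:=\max\{R,R_0\}$. Then $\oc_\eps\in C^1([0,T_0];E)$ and $|\oc_\eps|\leq B$ for some $B$ independent of $\eps$ and $\eta$. Let $\kappa$ be given by Theorem \ref{th_coercive} for this $B$. With $K$ from Theorem \ref{th_symbol} we set
\[
\lambda:=K\eta^2\leq C\eps^{M+4},\qquad Y(t):=\|\oc_\eps(t)\|^2+\lambda\|\nabla\oc_\eps(t)\|^2.
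\]
By \eqref{eq_initial} we have $Y(0)\leq C\eps^{2M+1}\leq C\eps^5$. So for small $\eps$ there is a largest time $T_\eps\in(0,T_0]$ such that $\|\oc_\eps\|\leq\kappa\eps^2$ on $[0,T_\eps]$.

The error solves
\[
\partial_t\oc_\eps+\Lc_\eta\oc_\eps+\frac1{\eps^2}\big(f'(c_\eps)-f'(c^A_\eps)\big)=-g,\qquad g:=r^A_\eps+(\Lc_\eta+\Delta)c^A_\eps.
\]
All terms lie in $H^1(\T^n)$, and $g$ is smooth. We multiply by $\oc_\eps$ in the scalar product $\langle\varphi,\psi\rangle+\lambda\langle\nabla\varphi,\nabla\psi\rangle$. By \eqref{eq_lower}, this gives
\begin{equation}\label{eq_energy}
\frac12Y'+Q_{\eps,t}(\oc_\eps)\leq\|(1-\lambda\Delta)g\|\,\|\oc_\eps\|+\frac\lambda{\eps^2}\big\|\nabla\big(f'(c_\eps)-f'(c^A_\eps)\big)\big\|\,\|\nabla\oc_\eps\|.
\end{equation}
For the first term on the right, \eqref{eq_consistent} and Theorem \ref{th_approx}\,\ref{it_b}, \ref{it_c} yield
\[
\|(1-\lambda\Delta)g\|\leq\|r^A_\eps\|+\lambda\|\Delta r^A_\eps\|+\lambda\|\Delta^2c^A_\eps\|\leq C\eps^{M+\frac12}+C\lambda\eps^{-\frac72}\leq C\eps^{M+\frac12}.
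\]
For the second term we use that $c_\eps$, $c^A_\eps$ and $\eps\nabla c^A_\eps$ are uniformly bounded, whence
\[
\big|\nabla\big(f'(c_\eps)-f'(c^A_\eps)\big)\big|=\big|f''(c_\eps)\nabla\oc_\eps+\big(f''(c_\eps)-f''(c^A_\eps)\big)\nabla c^A_\eps\big|\leq\frac C\eps\big(\eps|\nabla\oc_\eps|+|\oc_\eps|\big).
\]
This term is therefore at most $C\lambda\eps^{-4}N_{\eps,t}(\oc_\eps)\leq C\eps^MN_{\eps,t}(\oc_\eps)\leq\frac18N_{\eps,t}(\oc_\eps)$ for small $\eps$.

On $[0,T_\eps]$ we can apply Theorem \ref{th_coercive} to the left-hand side of \eqref{eq_energy}. With Young's inequality we arrive at
\[
Y'+\frac14N_{\eps,t}(\oc_\eps)\leq CY+C\eps^{2M+1},
\]
and Gronwall's lemma gives
\begin{equation}\label{eq_final}
\sup_{t\in[0,T_\eps]}Y(t)+\int_0^{T_\eps}N_{\eps,t}(\oc_\eps(t))\,dt\leq C_1\eps^{2M+1},
\end{equation}
where $C_1$ is independent of $\eps$, $\eta$ and $T_\eps$. Since $2M+1\geq5$, we have $C_1\eps^{2M+1}<\kappa^2\eps^4$ for small $\eps$. Then $\|\oc_\eps(T_\eps)\|<\kappa\eps^2$, and by continuity the maximality of $T_\eps$ forces $T_\eps=T_0$. By the definition of $N_{\eps,t}$, inequality \eqref{eq_final} now contains both estimates of Theorem \ref{th_conv}.\hfill$\square$

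\begin{thebibliography}{99}
\small

\bibitem{AbelsHurm}
\textsc{H.~Abels and C.~Hurm}, \emph{Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator}, J. Differential Equations, 402 (2024), pp.~593--624.

\bibitem{AHK}
\textsc{H.~Abels, C.~Hurm, and P.~Knopf}, \emph{Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels}, arXiv:2602.18183 (2026).

\bibitem{AHM}
\textsc{H.~Abels, C.~Hurm, and M.~Moser}, \emph{Convergence of the nonlocal Allen-Cahn equation to mean curvature flow}, Asymptotic Analysis (2025). Theorem numbers refer to arXiv:2410.08596.

\bibitem{ALiu}
\textsc{H.~Abels and Y.~Liu}, \emph{Sharp interface limit for a Stokes/Allen-Cahn system}, Arch. Ration. Mech. Anal., 229 (2018), pp.~417--502.

\bibitem{Chen}
\textsc{X.~Chen}, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations, 96 (1992), pp.~116--141.

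\bibitem{ChenSpectrum}
\textsc{X.~Chen}, \emph{Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations for generic interfaces}, Comm. Partial Differential Equations, 19 (1994), pp.~1371--1395.

\bibitem{CHL}
\textsc{X.~Chen, D.~Hilhorst, and E.~Logak}, \emph{Mass conserving Allen-Cahn equation and volume preserving mean curvature flow}, Interfaces Free Bound., 12 (2010), pp.~527--549.

\bibitem{DOPT}
\textsc{A.~De Masi, E.~Orlandi, E.~Presutti, and L.~Triolo}, \emph{Motion by curvature by scaling nonlocal evolution equations}, J. Stat. Phys., 73 (1993), pp.~543--570.

\bibitem{deMS}
\textsc{P.~de Mottoni and M.~Schatzman}, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc., 347 (1995), pp.~1533--1589.

\bibitem{FLS}
\textsc{J.~Fischer, T.~Laux, and T.~M.~Simon}, \emph{Convergence rates of the Allen-Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal., 52 (2020), pp.~6222--6233.

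\bibitem{Ilmanen}
\textsc{T.~Ilmanen}, \emph{Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom., 38 (1993), pp.~417--461.

\bibitem{KS}
\textsc{M.~A.~Katsoulakis and P.~E.~Souganidis}, \emph{Generalized motion by mean curvature as a macroscopic limit of stochastic Ising models with long range interactions and Glauber dynamics}, Comm. Math. Phys., 169 (1995), pp.~61--97.

\bibitem{Moser}
\textsc{M.~Moser}, \emph{Convergence of the scalar- and vector-valued Allen-Cahn equation to mean curvature flow with $90^\circ$-contact angle in higher dimensions}, arXiv:2105.07100 (2021).

\end{thebibliography}

\end{document}
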